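\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Stab}{Stab}

\title[Short proofs in definable convolution]{Short proofs in definable convolution: idempotent measures on abelian groups and the revised Newelski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the principal results of Chernikov, Gannon and Krupi\'nski on the convolution of Keisler measures.

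Their classification of idempotent fim measures on abelian type-definable groups is derived from the definition of fim alone. Neither randomizations nor a stationarity theorem are needed.

We also prove the revised Newelski conjecture for all NIP groups by a finite argument: two inseparable points of the ideal group give arbitrarily many independent translates of one formula. This replaces both Glasner's structure theorem for tame flows and the forcing argument of Basso and Zucker. The description of a minimal left ideal of the semigroup of measures follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns idempotents and minimal ideals for the convolution of Keisler measures. We give a direct proof of the main theorem of Chernikov, Gannon and Krupi\'nski \cite{CGK}, and then of the results on topological dynamics that form the second, independent, part of their paper.

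The subject is modelled on a theorem of harmonic analysis.

\begin{fact}[\cite{Pym}]
A regular Borel probability measure $\mu$ on a locally compact group satisfies $\mu*\mu=\mu$ exactly when it is the normalized Haar measure of a compact subgroup.
\end{fact}

In the definable version, $G$ is a type-definable group in a monster model $\cU$. One considers the space $\fM_G(\cU)$ of Keisler measures (finitely additive probability measures on definable sets) concentrated on $G$, and type-definable subgroups take the place of compact ones. Chernikov and Gannon proved the resulting statement for stable theories \cite[Theorem 5.8]{CG1}, and showed that already under NIP some hypothesis on the measure is needed \cite[Example 4.5]{CG2}. The hypothesis used in \cite{CGK} is generic stability, in the form of a uniform law of large numbers called \emph{fim} (Definition \ref{def:fim}). The main theorem of that paper is the following.

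\begin{theorem}[{\cite[Theorems 1.4 and 3.45]{CGK}}]\label{thm:abelian}
Let $G$ be an abelian type-definable group in an arbitrary theory, and let $\mu\in\fM_G(\cU)$ be fim. Then $H:=\Stab(\mu)$ is type-definable, and the following are equivalent:
\begin{enumerate}
\item $\mu*\mu=\mu$;
\item $\mu$ belongs to $\fM_H(\cU)$ and is its only $H$-invariant element;
\item $\mu$ is an $H'$-invariant element of $\fM_{H'}(\cU)$ for some type-definable $H'\leq G$.
\end{enumerate}
\end{theorem}

The original proof has three stages. The first shows that $(x,y)\mapsto(x,x+y)$ preserves $\mu\otimes\mu$, using Keisler randomizations \cite[Theorem 3.13]{CGK}. The second deduces that $\mu$ is concentrated on $H$. It works with the types in the support of $\mu$ and applies a stationarity theorem \cite[Proposition 3.11]{CGK}, which rests on the commutation and self-averaging theorems of \cite{CGH1,CGH2}. The third obtains uniqueness from a theory of fim groups \cite[Proposition 3.33]{CGK}.

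The simplest proof known to us is contained in Hoffmann's extension of the theorem to virtually solvable definable groups. He removes randomizations from the first stage by estimating directly from the definition of fim \cite[Lemmas 2.5 and 3.3]{Hof}, and quotes stationarity and uniqueness from \cite{CGK}. Chernikov's theorem for all NIP groups \cite{Che} relies on the same ingredients.

Our first stage, in Section \ref{sec:abelian}, is the argument of \cite{CGK} with Hoffmann's estimate, and we claim no novelty for it. The saving is in the other two. The triangle inequality bounds the distance between $\mu$ and its translate by $h$ by the mean sampling error of $(h+x_1,\dots,h+x_n)$, and the first stage says that this tuple is itself a random sample from $\mu$. This replaces the whole second stage. Uniqueness follows by integrating one finite average. The resulting proof quotes no theorem about fim measures.

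In Sections \ref{sec:newelski} and \ref{sec:ideal}, $G$ is any group definable in a structure $M$, and $S$ is the semigroup of global types finitely satisfiable in $G(M)$. Let $\cM$ be a minimal left ideal of $S$ and $u\in\cM$ an idempotent. The \emph{ideal group} $u\cM$ carries a compact $T_1$ topology, the \emph{$\tau$-topology}. Newelski \cite{New} suggested that in tame theories this group should be $G/G^{00}_M$. This is true for definably amenable NIP groups \cite{CS} and false for $\mathrm{SL}_2(\mathbb R)$ \cite{GPP}. Krupi\'nski and Pillay \cite[Conjecture 5.3]{KP} proposed the following revision.

\begin{theorem}[\cite{CGK} for countable $M$; \cite{BZ} in general]\label{thm:newelski}
If $M$ is NIP, then the $\tau$-topology on $u\cM$ is Hausdorff.
\end{theorem}

The proof of \cite[Theorem 5.17]{CGK} passes to the Shelah expansion, writes $\cM$ as an inverse limit of metrizable tame flows, and follows the ideal group through the extensions in Glasner's structure theorem \cite{Gla18}. Basso and Zucker \cite[Theorem 11.7]{BZ} removed countability by reducing to the metrizable case with forcing and absoluteness. Our proof uses only the definition of the $\tau$-topology and the fact that finitely many dense open sets have dense intersection. The cardinality of $M$ plays no role.

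Finally, we recover the application for which Theorem \ref{thm:newelski} was proved in \cite{CGK}. For closed $X\subseteq S$, write $\fM(X)$ for the set of global Keisler measures with support contained in $X$.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{CGK}, with \cite{BZ} for uncountable $M$}]\label{thm:ideal}
Let $M$ be NIP, and let $m$ be the normalized Haar measure of $u\cM$. For each $\varphi(x)\in\cL(\cU)$, the set $[\varphi]\cap u\cM$ is a finite Boolean combination of $\tau$-closed sets. The Keisler measure $\mu_{u\cM}(\varphi):=m([\varphi]\cap u\cM)$ is idempotent, and $\fM(\cM)*\mu_{u\cM}$ is a minimal left ideal of $(\fM(S),*)$ containing it.
\end{theorem}

We do not revisit the results of \cite[Section 2]{CGK} on types in non-abelian groups.

\section{Idempotent fim measures on abelian groups}\label{sec:abelian}

\subsection{Setting}

We identify a formula with its indicator function. A \emph{predicate} (over $A$) is a real-valued function of finitely many variables from $\cU$ that is a uniform limit of linear combinations of formulas (over $A$). Equivalently, it is a continuous function on the corresponding space of types. Predicates are closed under linear combinations, absolute values, substitution of parameters and definable maps, and suprema over a variable. For the last point, a supremum of a linear combination of formulas takes finitely many values, each on a definable set, and suprema respect uniform limits.

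A Keisler measure $\nu$ is \emph{concentrated} on a type-definable set $X$ if every definable superset of $X$ has measure $1$. In that case, uniform approximation shows that predicates $f,g$ satisfy
\begin{equation}\label{eq:mono}
f\leq g \text{ on } X\quad\Longrightarrow\quad \int f\,d\nu\leq\int g\,d\nu .
\end{equation}

For $\mu$ Borel-definable over a small model $M$, the Morley product is
\[
(\mu\otimes\nu)(\varphi(x,y))=\int_{S_y(N)}\mu(\varphi(x,b))\,d\nu(\tp(b/N)),
\]
where $N\supseteq M$ is a small model containing the parameters of $\varphi$. We put $\mu^{(1)}=\mu_{x_1}$ and $\mu^{(n+1)}=\mu_{x_{n+1}}\otimes\mu^{(n)}$. On a group, convolution is given by $(\mu*\nu)(\varphi(x))=(\mu\otimes\nu)(\varphi(x\cdot y))$.

\subsection{Fim measures}

\begin{definition}[\cite{HPS}]\label{def:fim}
A Borel-definable $M$-invariant global measure $\mu$ is \emph{fim} over $M$ if for each $\varphi(x,y)\in\cL$ there are $\theta_n(x_1,\dots,x_n)\in\cL(M)$ such that $\mu^{(n)}(\theta_n)\to1$ and, for each $\varepsilon>0$ and all large $n$,
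\[
\Bigl|\frac1n\sum_{i=1}^n\varphi(a_i,b)-\mu(\varphi(x,b))\Bigr|<\varepsilon
\qquad\text{for all $\bar a\models\theta_n$ and all $b$.}
\]
\end{definition}

Fix such a measure $\mu$. For a predicate $f(x,y)$, put
\[
\E_xf(x,y):=\int f(x,y)\,d\mu(x),\qquad
\Delta^f_n(\bar x):=\sup_y\Bigl|\frac1n\sum_{i=1}^nf(x_i,y)-\E_xf(x,y)\Bigr|,
\]
where $\bar x=(x_1,\dots,x_n)$. So $\Delta_n^f(\bar x)$ is the error made by the sample $\bar x$. We abbreviate $\E_{x_1}\cdots\E_{x_n}$ to $\E_{\bar x}$. The next lemma is standard; we prove it to keep the section self-contained.

\begin{lemma}\label{lem:basic}
Let $f(x,y)$ be a predicate.
\begin{enumerate}
\item $\E_xf$ is a predicate, and it is over $M$ if $f$ is.
\item $\E_{\bar x}\Delta_n^f\to0$ as $n\to\infty$.
\item The operators $\E_x$ and $\E_{x'}$ commute on predicates.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi\in\cL$. For large $n$ the formula $\theta_n$ is consistent, hence realized by some $\bar a$ in $M$. So $\E_x\varphi$ is a uniform limit of functions $\frac1n\sum_i\varphi(a_i,y)$ with $\bar a$ in $M$. Now substitute parameters, and take linear combinations and uniform limits.

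(2) By (1), $\Delta_n^f$ is a predicate and $\E_{\bar x}$ is integration against $\mu^{(n)}$. For $\varphi\in\cL$ and large $n$, we have $\Delta_n^\varphi\leq\varepsilon$ on $\theta_n$ and $\Delta_n^\varphi\leq1$ everywhere, which gives the assertion for $\varphi$. Substituting parameters for some of the variables $y$ does not increase $\Delta_n^\varphi$. The general case follows because $f\mapsto\Delta_n^f(\bar x)$ is a seminorm bounded by $2\|f\|_\infty$.

(3) Fixing any other variables, consider $f(x,x')$ and put $g(x):=\E_{x'}f(x,x')$. By (2), there are $n$ and $\bar a$ with $\Delta_n^f(\bar a)+\Delta_n^g(\bar a)<\varepsilon$. Then $\E_{x'}\E_xf$ and $\E_xg$ are both within $\varepsilon$ of $\E_{x'}\frac1n\sum_if(a_i,x')=\frac1n\sum_ig(a_i)$.
\end{proof}

\subsection{Generic transitivity}

For the rest of this section, $G$ is an abelian group type-definable over $M$, and $\mu\in\fM_G(\cU)$ is fim over $M$. As usual, $+$ denotes a total $M$-definable function extending the group operation. By \eqref{eq:mono}, applied one variable at a time, the group laws may be used under $\E$.

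For $\varphi(x,y)\in\cL$, let
\[
D_\varphi(h):=\sup_y\bigl|\E_x\varphi(h+x,y)-\E_x\varphi(x,y)\bigr|.
\]
This is a predicate over $M$. The stabilizer $H$ of $\mu$ is the set of common zeros in $G$ of all the $D_\varphi$, so it is type-definable over $M$.

\begin{proposition}\label{prop:concentration}
If $\mu$ is idempotent, then it is concentrated on $H$.
\end{proposition}

\begin{proof}
We begin with the step taken from \cite{CGK,Hof}.

\begin{clm*}
$\E_x\E_yf(x,x+y)=\E_x\E_yf(x,y)$ for every predicate $f$.
\end{clm*}

\begin{proof}[Proof of the claim]
By idempotence and induction, $\E_{x_1}\cdots\E_{x_k}g(x_1+\dots+x_k)=\E_yg(y)$ for every predicate $g$ and $k\geq1$. Let $n\geq2$ and $s:=x_1+\dots+x_n$. Then
\[
\Bigl|\frac1n\sum_{i=1}^nf(x_i,s)-\E_xf(x,s)\Bigr|\leq\Delta_n^f(\bar x).
\]
Apply $\E_{\bar x}$. Writing $s=x_i+\sum_{j\neq i}x_j$ and integrating over $x_i$ last, we see that each $f(x_i,s)$ has integral $\E_x\E_yf(x,x+y)$. The term $\E_xf(x,s)$ has integral $\E_y\E_xf(x,y)$. So these two numbers differ by at most $\E_{\bar x}\Delta_n^f$, which tends to $0$.
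\end{proof}

It follows that every predicate $F(x_1,\dots,x_n)$ satisfies
\begin{equation}\label{eq:shift}
\E_h\E_{\bar x}F(h+x_1,\dots,h+x_n)=\E_{\bar x}F(x_1,\dots,x_n).
\end{equation}
Indeed, apply the claim to the pair of variables $(h,x_j)$, with the other $x_i$ held fixed. It allows us to replace $h+x_j$ by $x_j$ without changing the integral. Do this for $j=1,\dots,n$ in turn.

Now let $\varphi(x,y)\in\cL$. For all $h$ and $b$,
\begin{align*}
\bigl|\E_x\varphi(h+x,b)-\E_x\varphi(x,b)\bigr|
&=\Bigl|\E_{\bar x}\Bigl(\frac1n\sum_{i=1}^n\varphi(h+x_i,b)-\E_x\varphi(x,b)\Bigr)\Bigr|\\
&\leq\E_{\bar x}\Delta_n^\varphi(h+x_1,\dots,h+x_n).
\end{align*}
Take the supremum over $b$, integrate over $h$, and use \eqref{eq:shift}. This gives
\[
\E_hD_\varphi(h)\leq\E_{\bar x}\Delta_n^\varphi(\bar x)\longrightarrow0 .
\]
So $D_\varphi$ is a non-negative continuous function on the type space with integral $0$, and it vanishes on the support of $\mu$. As this holds for every $\varphi$, the measure $\mu$ is concentrated on $H$.
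\end{proof}

\subsection{Uniqueness and the classification}

We finish as in von Neumann's proof of the uniqueness of Haar measure on a compact group; compare also \cite[Theorem 4.3]{HPS}.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
$(1)\Rightarrow(2)$. By Proposition \ref{prop:concentration}, $\mu\in\fM_H(\cU)$, and $\mu$ is $H$-invariant by the definition of $H$. Let $\nu\in\fM_H(\cU)$ be any $H$-invariant measure. Fix $\varphi(x)\in\cL(\cU)$ and $\varepsilon>0$, and put $f(x,y):=\varphi(x+y)$. Choose $n$ with $\E_{\bar x}\Delta_n^f<\varepsilon$. Since $\mu$ is concentrated on $H$, \eqref{eq:mono} gives $\bar a\in H^n$ with $\Delta_n^f(\bar a)<\varepsilon$. For $y\in H$ we have $\E_xf(x,y)=\mu(\varphi)$, so
\[
\Bigl|\frac1n\sum_{i=1}^n\varphi(a_i+y)-\mu(\varphi)\Bigr|<\varepsilon\qquad\text{for all }y\in H.
\]
Integrating against $\nu$ and using its invariance, we get $|\nu(\varphi)-\mu(\varphi)|\leq\varepsilon$. Hence $\nu=\mu$.

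$(2)\Rightarrow(3)$. Take $H'=H$.

$(3)\Rightarrow(1)$. For $y\in H'$ we have $\E_x\varphi(x+y)=\mu(\varphi)$. Applying $\E_y$ gives $(\mu*\mu)(\varphi)=\mu(\varphi)$.
\end{proof}

\section{The revised Newelski conjecture}\label{sec:newelski}

From now on $G$ is a group definable in an NIP structure $M\prec\cU$, written multiplicatively, and $\Gamma:=G(M)$.

\subsection{Preliminaries from topological dynamics}

We recall the objects in the statement of Theorem \ref{thm:newelski}; see \cite{New}, \cite[Chapters I and IX]{Gla76} and \cite[Appendix A]{Rze}.

The space $S$ of global types finitely satisfiable in $\Gamma$ is a semigroup under $pq:=\tp(cb/\cU)$, where $b\models p_2:=q$ and $c\models p|_{\cU b}$. It contains $\Gamma$ as a dense subgroup. The maps $p\mapsto pq$ for $q\in S$, and $p\mapsto gp$ for $g\in\Gamma$, are continuous. Replacing $\cU$ by any $|M|^+$-saturated extension of $M$ gives the same semigroup, which is also the Ellis semigroup of the flow $(\Gamma,S)$.

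Fix a minimal left ideal $\cM$ and an idempotent $u\in\cM$. Then $\cM=Su$, so $\cM$ is closed and $\Gamma u$ is dense in $\cM$. The set $K:=u\cM$ is a group with identity $u$.

\begin{definition}
The \emph{$\tau$-topology} on $K$ is given by the following closure operator. An element $a\in K$ is in the $\tau$-closure of $A\subseteq K$ if there are nets $g_i\in\Gamma$ and $a_i\in A$ such that $g_i\to u$ and $g_ia_i\to a$ in $S$.
\end{definition}

Topological terms without the prefix $\tau$ refer to the topology of $S$.

\subsection{Inseparable points give independent translates}

The next lemma is the easy half of the classical description of the $\tau$-topology through graphs of automorphisms, here the maps $p\mapsto pa$ on $\cM$. See \cite{Aus,EE}, and \cite{BZ} for a related description.

\begin{lemma}\label{lem:open}
If $W$ is open in $\cM$ and $V$ is open in $S$, then
\[
[W,V]:=\{a\in K: pa\in V\text{ for some }p\in W\}
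\]
is $\tau$-open.
\end{lemma}

\begin{proof}
Let $a\in[W,V]$, and suppose that $g_i\to u$ and $g_ia_i\to a$, where $g_i\in\Gamma$ and $a_i\in K$. We must show that some $a_i$ lies in $[W,V]$. The set $\{p\in W:pa\in V\}$ is non-empty and open in $\cM$, so it contains $gu$ for some $g\in\Gamma$. Put $p_i:=gg_iu\in\cM$. Then
\[
p_i\to guu=gu\in W\qquad\text{and}\qquad p_ia_i=gg_ia_i\to ga=(gu)a\in V.
\]
So eventually $p_i$ witnesses that $a_i\in[W,V]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newelski}]
Suppose that $a_0\neq a_1$ in $K$ and that every $\tau$-neighborhood of $a_0$ meets every $\tau$-neighborhood of $a_1$. Choose a formula $\varphi(x)\in a_1\setminus a_0$. Put $V_1:=S\cap[\varphi]$, $V_0:=S\cap[\neg\varphi]$, and
\[
W:=\{p\in\cM: pa_0\in V_0\text{ and }pa_1\in V_1\}.
\]
This set is open in $\cM$ and contains $u$. Fix $n\geq1$. For $s\in\{0,1\}^n$, consider the open subset
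\[
O_s:=\bigcup_{a\in K}\ \prod_{j=1}^n\{p\in W:pa\in V_{s_j}\}
\]
of $W^n$.

\begin{clm*}
$O_s$ is dense in $W^n$.
\end{clm*}

\begin{proof}[Proof of the claim]
Let $W_1,\dots,W_n\subseteq W$ be non-empty and open. By the definition of $W$ and Lemma \ref{lem:open}, $[W_j,V_{s_j}]$ is a $\tau$-neighborhood of $a_{s_j}$. So $\bigcap_j[W_j,V_{s_j}]$ is the intersection of a $\tau$-neighborhood of $a_0$ with one of $a_1$, and it contains some $a$. Choose $p_j\in W_j$ with $p_ja\in V_{s_j}$. Then $(p_1,\dots,p_n)\in O_s$.
\end{proof}

The intersection of the $2^n$ sets $O_s$ is therefore non-empty and open in $\cM^n$. It contains a point $(g_1u,\dots,g_nu)$ with all $g_j\in\Gamma$. Thus for each $s$ there is a type $a\in K$ with $g_ja=g_jua\in V_{s_j}$ for all $j$, that is,
\[
\varphi(g_j\cdot x)\in a\iff s_j=1 .
\]
So the formulas $\varphi(g_1\cdot x),\dots,\varphi(g_n\cdot x)$ are independent. Since $n$ was arbitrary, $\varphi(y\cdot x)$ has the independence property, a contradiction.
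\end{proof}

\begin{remark}
The same proof works in the Ellis semigroup of any flow $X$, with $V_k=\{p:p(x)\in U_k\}$ for open neighborhoods $U_k$ of $a_k(x)$. It shows that if $a_0,a_1$ are $\tau$-inseparable, then $(a_0(x),a_1(x))$ is an IN-pair in the sense of Kerr and Li \cite{KL}. Deriving independence from a failure of equicontinuity is a familiar idea for minimal flows \cite{HLSY,KL}. We obtain arbitrarily large finite independent families, which is what NIP forbids. We do not obtain an infinite one, so we do not recover the statement for all tame flows in \cite[Corollary 5.14]{CGK}, \cite[Theorem 11.7]{BZ} and \cite[Lemma 3.3]{HK}.
\end{remark}

\section{A minimal left ideal in the semigroup of measures}\label{sec:ideal}

We keep the notation of Section \ref{sec:newelski}, and write $\overline K\subseteq\cM$ for the closure of $K$ in $S$. We use two general facts, which are also inputs to \cite{CGK}. The first holds for the ideal group of any flow, and applies here by Theorem \ref{thm:newelski}.

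\begin{fact}\label{fact:tau}
Suppose that the $\tau$-topology on $K$ is Hausdorff.
\begin{enumerate}
\item $(K,\tau)$ is a compact topological group \textup{(\cite[Section IX.1]{Gla76} and \cite{Ell})}.
\item The map $\overline K\to(K,\tau)$, $q\mapsto uq$, is continuous \textup{\cite[Lemma 3.1]{KPR}}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{HP,CoGa}; see \cite[Proposition 6.4]{CG1}}]
Under NIP, the measures in $\fM(S)$ are Borel-definable over $M$ and form a semigroup under convolution.
\end{fact}

\subsection{Constructibility}

As in \cite[Lemma 4.14]{CGK}, we transport the alternation argument of Hrushovski and Pillay \cite[Proposition 2.6]{HP} along $q\mapsto uq$. Recording it as the parity of a single rank makes the transfer immediate.

\begin{lemma}\label{lem:constructible}
For each $\varphi(x)\in\cL(\cU)$, the set $[\varphi]\cap K$ is a finite Boolean combination of $\tau$-closed sets.
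\end{lemma}

\begin{proof}
For $q\in S$, let $r(q)$ be the largest $k\geq0$ for which, in a bigger monster model, there are $b\models q$ and a Morley sequence $c_1,\dots,c_k$ of $u$ over $M$ such that $\varphi(c_ib)$ holds exactly for the odd $i$. NIP bounds alternation along indiscernible sequences, so $r$ is well defined and bounded. Each set $\{q:r(q)\geq k\}$ is closed, being the projection of a closed set of types.

Let $k=r(q)$, take witnesses as above, and let $c\models u|_{\cU bc_1\dots c_k}$. Then $c_1,\dots,c_k,c$ is a Morley sequence of $u$ over $M$, and $cb\models uq$. By maximality of $k$, the element $c$ does not continue the alternation. Hence
\[
\varphi\in uq\iff r(q)\text{ is odd}.
\]

Put $F_k:=\{uq:q\in\overline K,\ r(q)\geq k\}$. These sets are $\tau$-closed by Fact \ref{fact:tau}(2) and compactness. They decrease from $F_0=K$ and are eventually empty. Any element of $F_k\setminus F_{k+1}$ has the form $uq$ with $r(q)=k$. Therefore
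\[
[\varphi]\cap K=\bigcup_{k\text{ odd}}(F_k\setminus F_{k+1}).\qedhere
\]
\end{proof}

\subsection{The minimal left ideal}

The remaining computation is that of \cite[Section 6.2]{CG2}.

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
By Fact \ref{fact:tau}(1) and Lemma \ref{lem:constructible}, $\mu_K(\varphi)=m([\varphi]\cap K)$ defines a Keisler measure. Its support lies in $\overline K$, so $\mu_K\in\fM(\cM)$.

Let $\lambda\in\fM(S)$ and $\nu\in\fM(\cM)$. If $N\supseteq M$ is a small model containing the parameters of $\varphi$, and $b\models q|_N$, then $\{p\in S:\varphi\in pq\}=S\cap[\varphi(x\cdot b)]$. So the definition of convolution reads
\[
(\lambda*\nu)(\varphi)=\int_{\cM}\lambda(\{p\in S:\varphi\in pq\})\,d\nu(q).
\]
If $[\varphi]\cap\cM=\emptyset$, the integrand is $0$ because $\cM$ is a left ideal. Thus $\fM(\cM)$ is a left ideal of $\fM(S)$.

Now take $\lambda=\mu_K$. For $a\in K$ and $q\in\cM$ we have $aq=a(uq)$ and $uq\in K$. By right invariance of $m$, the integrand is $m(\{a\in K:\varphi\in a(uq)\})=\mu_K(\varphi)$. Hence
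\begin{equation}\label{eq:absorb}
\mu_K*\nu=\mu_K\qquad\text{for all }\nu\in\fM(\cM).
\end{equation}
In particular, $\mu_K$ is right $K$-invariant and idempotent. The set $I:=\fM(\cM)*\mu_K$ is thus a left ideal with $\mu_K\in I\subseteq\fM(\cM)$. If $J\subseteq I$ is a left ideal and $\nu\in J$, then $\mu_K=\mu_K*\nu\in J$ by \eqref{eq:absorb}, and so $J=I$.
\end{proof}

\begin{thebibliography}{HLSY03}

\bibitem[Aus88]{Aus} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland, 1988.

\bibitem[BZ24]{BZ} G. Basso and A. Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.

\bibitem[Che26]{Che} A. Chernikov, \emph{Idempotent generically stable measures in NIP groups}, arXiv:2611.27098.

\bibitem[CG22]{CG1} A. Chernikov and K. Gannon, \emph{Definable convolution and idempotent Keisler measures}, Israel J. Math. 248 (2022).

\bibitem[CG23]{CG2} A. Chernikov and K. Gannon, \emph{Definable convolution and idempotent Keisler measures II}, Model Theory 2 (2023).

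\bibitem[CGK24]{CGK} A. Chernikov, K. Gannon and K. Krupi\'nski, \emph{Definable convolution and idempotent Keisler measures III. Generic stability, generic transitivity, and revised Newelski's conjecture}, arXiv:2406.00912.

\bibitem[CS18]{CS} A. Chernikov and P. Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. 31 (2018).

\bibitem[CoG21]{CoGa} G. Conant and K. Gannon, \emph{Associativity of the Morley product of invariant measures in NIP theories}, J. Symb. Log. 86 (2021).

\bibitem[CGH23a]{CGH1} G. Conant, K. Gannon and J. Hanson, \emph{Keisler measures in the wild}, Model Theory 2 (2023).

\bibitem[CGH23b]{CGH2} G. Conant, K. Gannon and J. Hanson, \emph{Generic stability, randomizations, and NIP formulas}, preprint, 2023.

\bibitem[EE14]{EE} D. B. Ellis and R. Ellis, \emph{Automorphisms and equivalence relations in topological dynamics}, Cambridge University Press, 2014.

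\bibitem[Ell57]{Ell} R. Ellis, \emph{Locally compact transformation groups}, Duke Math. J. 24 (1957).

\bibitem[GPP15]{GPP} J. Gismatullin, D. Penazzi and A. Pillay, \emph{Some model theory of $\mathrm{SL}(2,\mathbb R)$}, Fund. Math. 229 (2015).

\bibitem[Gla76]{Gla76} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem[Gla18]{Gla18} E. Glasner, \emph{The structure of tame minimal dynamical systems for general groups}, Invent. Math. 211 (2018).

\bibitem[Hof26]{Hof} D. M. Hoffmann, \emph{The Idempotent Measure Conjecture beyond solvable and stable groups}, arXiv:2611.10100.

\bibitem[HK26]{HK} D. M. Hoffmann and K. Krupi\'nski, \emph{Haar decompression and amenability of Ellis flows}, arXiv:2607.24381.

\bibitem[HP11]{HP} E. Hrushovski and A. Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011).

\bibitem[HPS13]{HPS} E. Hrushovski, A. Pillay and P. Simon, \emph{Generically stable and smooth measures in NIP theories}, Trans. Amer. Math. Soc. 365 (2013).

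\bibitem[HLSY03]{HLSY} W. Huang, S. Li, S. Shao and X. Ye, \emph{Null systems and sequence entropy pairs}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[KL07]{KL} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. 338 (2007).

\bibitem[KP23]{KP} K. Krupi\'nski and A. Pillay, \emph{Generalized locally compact models for approximate groups}, preprint, 2023.

\bibitem[KPR18]{KPR} K. Krupi\'nski, A. Pillay and T. Rzepecki, \emph{Topological dynamics and the complexity of strong types}, Israel J. Math. 228 (2018).

\bibitem[New09]{New} L. Newelski, \emph{Topological dynamics of definable group actions}, J. Symb. Log. 74 (2009).

\bibitem[Pym62]{Pym} J. S. Pym, \emph{Idempotent measures on semigroups}, Pacific J. Math. 12 (1962).

\bibitem[Rze18]{Rze} T. Rzepecki, \emph{Bounded invariant equivalence relations}, PhD thesis, Uniwersytet Wroc{\l}awski, 2018.

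\end{thebibliography}

\end{document}
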